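# Exact Feedback Sum Capacities for the Gaussian Multiple Access Channel with Intersymbol Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $K$-user Gaussian multiple access channel (MAC) with intersymbol interference (ISI) and output feedback. We give an inner bound and an outer bound, and prove that they meet whenever the users' gains have nondegenerate peaks at different frequencies and the powers lie below a positive threshold. The condition on the peaks holds for almost every collection of complex finite impulse responses with at least two taps. The sum capacity is then an explicit maximum over $K$ points of the unit disc, and a linear code attains it. For two users with first-order low-pass and high-pass filters, we obtain the sum capacity in closed form over an explicit range of powers. This range becomes unbounded as the memory vanishes, and Ozarow's theorem is recovered. The converses hold for arbitrary nonlinear codes.

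## I. Introduction

The capacity region of the memoryless MAC without feedback is due to Ahlswede [1]. Gaarder and Wolf [2] showed that feedback can enlarge it. Cover and Leung [3] gave an inner bound with feedback, which Willems [4] proved tight for a class of channels. For white Gaussian noise, Ozarow [5] found the two-user region. Sula, Gastpar and Kramer [6] found the sum capacity for any number of users of equal power, matching a code of Kramer [7].

Much less is known for channels with memory. Permuter, Weissman and Chen [8] extended Kramer's directed information formula [9] to finite-state MACs. Their characterization is multi-letter, and the channels for which they evaluate it are ones where feedback does not help. They proposed the explicit evaluation of other MACs with memory and feedback, and the design of optimal codes for them, as a direction for further work.

The Gaussian MAC with ISI is a basic instance of this problem. Without feedback, it was solved by Cheng and Verdú [10]. With feedback and one user, it is understood through the work of Cover and Pombra [11], Kim [12], and others [13], [14]. With feedback, several users and colored noise, Pombra and Cover [15] and Ordentlich [16] showed that feedback at most doubles the achievable rates. We know of no earlier exact result for an open family of multi-user channels with ISI.

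In this work we give such a result. Let user $k$ have complex transfer function $H_k$ and power $P_k$. If the gains $|H_k|^2$ have nondegenerate peaks at different frequencies and the powers are small enough, then the feedback sum capacity is exactly

$$
\max\left\{\sum_{k=1}^K\log\frac1{|\lambda_k|^2}\;:\;\frac{|\lambda_k|^{-2}-1}{|H_k(\lambda_k)|^2}\prod_{j\ne k}\left|\frac{1-\bar\lambda_j\lambda_k}{\lambda_j-\lambda_k}\right|^2\le P_k\ \text{ for all }k\right\}, \tag{1}
$$

where $\lambda_1,\dots,\lambda_K$ are distinct nonzero points of the open unit disc. The number of users and the ratios of their powers are arbitrary. We also treat real channels and weighted sums of rates.

Our code belongs to the family of Schalkwijk and Kailath [17], Butman [18], Ozarow [5] and Kramer [7], written in the control-theoretic form of [19], [20]. Our outer bound combines the cut-set bound with a duality argument whose single-user counterparts appear in [12], [21]. The main new step is the construction of a dual solution for several users. Its feasibility requires a matrix function to be positive at every frequency. We prove this by locating all the zeros of its determinant near the unit circle.

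Section II describes the model, and Section III collects preliminaries. Section IV proves the capacity theorem for $K$ users. Section V treats first-order filters, and Section VI gives applications.

## II. Channel Model

There are $K$ senders and one receiver. At times $t=0,\dots,n-1$ the output is

$$
Y_t=\sum_{k=1}^K\sum_{m=0}^{t}H_{k,m}X_{k,t-m}+Z_t .
$$

The channel is either real ($\eta=1$) or complex ($\eta=2$). The noise is i.i.d. zero-mean Gaussian with $E|Z_t|^2=1$, and is circularly symmetric in the complex case. We call a function *stable* if it is analytic near the closed unit disc, and we assume that each $H_k(z)=\sum_m H_{k,m}z^m$ is stable. The model includes noise colored by a filter $N$ with $N$ and $1/N$ stable, since filtering the output by $1/N$ replaces $H_k$ by $H_k/N$.

The messages $W_k$ are independent and uniform on sets of size $\lceil e^{nR_k}\rceil$. Sender $k$ chooses $X_{k,t}$ as a function of $W_k$ and the past outputs $Y^{t-1}$, subject to

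$$\sum_{t<n}E|X_{k,t}|^2\le nP_k .$$

A rate vector is *achievable* if the average probability of error can be made to vanish as $n\to\infty$. For positive weights $w$, let $C(w,P)$ be the supremum of $\sum_k w_kR_k$ over achievable rates. We write $C_{\rm sum}$ when all the weights equal one. Logarithms are natural.

Let $G_k(\theta)=|H_k(e^{i\theta})|^2$ and $\Gamma_k=\max G_k$. The channel has *separated peaks* if:

1. each $G_k$ has a unique maximizer $\omega_k$, taken modulo $2\pi$ in the complex case and in $[0,\pi]$ in the real case;
2. $G_k''(\omega_k)<0$ for each $k$;
3. $\omega_1,\dots,\omega_K$ are distinct.

**Lemma 1.** Among $K$-tuples of complex filters with $L\ge2$ taps, those with separated peaks form an open set of full Lebesgue measure.

*Proof.* Openness follows from the nondegeneracy of the peaks. The function $\max_\theta|H(e^{i\theta})|$ is convex in the taps, so it is differentiable almost everywhere. Two maximizers would give two different subgradients, so condition 1 holds almost everywhere.

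The resultant of $z^{L-1}G'$ and $z^{L-1}G''$, viewed as polynomials in $z=e^{i\theta}$, is a polynomial in the real and imaginary parts of the taps. It is nonzero at $H=1+z^{L-1}$, which gives condition 2 almost everywhere.

Finally, the map $H_k(z)\mapsto H_k(e^{i\phi}z)$ preserves measure and shifts $\omega_k$. This gives condition 3 almost everywhere. ∎

## III. Preliminaries

### A. Filters and the cut-set bound

We identify a sequence with its power series, and write

$$\langle F,G\rangle=\frac1{2\pi}\int_0^{2\pi}F(e^{i\theta})\overline{G(e^{i\theta})}\,d\theta,\qquad F^*(z)=\overline{F(1/\bar z)} .$$

A stable $F$ is *strictly causal* if $F(0)=0$. A function analytic near the unit circle is *anticausal* if its Laurent series has no positive powers. Equivalently, it is orthogonal to every stable strictly causal function. An anticausal function extends analytically to $|z|\ge1$.

**Lemma 2.** Fix a set $\mathcal S$ of senders and a sequence of codes with vanishing error probability. If $D_t-Y_t$ is a function of $Y^{t-1}$ and $W_{\mathcal S^c}$ for every $t$, then

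$$\sum_{k\in\mathcal S}R_k\le\frac\eta2\log\Big(\frac1n\sum_{t<n}E|D_t|^2\Big)+o(1).$$

*Proof.* By Fano's inequality, $n\sum_{k\in \mathcal S}R_k$ is at most $o(n)$ plus

$$I(W_{\mathcal S};Y^{n-1}\mid W_{\mathcal S^c})=\sum_{t<n}\big[h(Y_t\mid Y^{t-1},W_{\mathcal S^c})-h(Z_t)\big].$$

Each term is at most $h(D_t)-h(Z_t)\le\frac\eta2\log E|D_t|^2$. Now apply Jensen's inequality. ∎

### B. Configurations of modes

A *configuration* $\Lambda$ consists of disjoint nonempty finite sets $\Lambda_1,\dots,\Lambda_K$ in $\{0<|z|<1\}$, with $H_k\neq0$ on $\Lambda_k$. For a real channel, each $\Lambda_k$ must be closed under conjugation. We call the points *modes*, and also write $\Lambda$ for the union of the sets. Define

$$
b_k(z)=\prod_{\lambda\in\Lambda_k}\frac{1-z/\lambda}{1-\bar\lambda z},\qquad B=\prod_kb_k,\qquad \sigma_k=\prod_{\lambda\in\Lambda_k}\frac1{|\lambda|},\qquad\sigma=\prod_k\sigma_k .
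$$

Then $b_kb_k^*=\sigma_k^2$ and $BB^*=\sigma^2$. Let $B_\lambda$ denote $B$ with the factor of $\lambda$ removed. For $\lambda\in\Lambda_k$ put

$$
\kappa_\lambda=\frac{-1}{\lambda H_k(\lambda)B'(\lambda)}=\frac{1-|\lambda|^2}{H_k(\lambda)B_\lambda(\lambda)} . \tag{2}
$$

Finally, set

$$
T_k(z)=\sum_{\lambda\in\Lambda_k}\frac{\kappa_\lambda z}{z-\lambda},\qquad A_k=BT_k,\qquad S=\frac1B+\sum_kH_kT_k .
$$

The rates and powers of the configuration are

$$R_k(\Lambda)=\eta\log\sigma_k,\qquad P_k(\Lambda)=\|A_k\|^2 .$$

**Lemma 3.** Every configuration has the following properties.

(a) $A_k$ is stable and strictly causal. It equals $-1/H_k$ on $\Lambda_k$ and vanishes on $\Lambda\setminus\Lambda_k$. The function $S$ is analytic wherever all the $H_k$ are, and $S(0)=1$.

(b) For every stable strictly causal $\phi$,

$$
\langle\phi,b_l\rangle=\sigma_l^2\sum_{\lambda\in\Lambda_l}\frac{\phi(\lambda)}{\lambda b_l'(\lambda)},\qquad \langle\phi,A_k\rangle=\sum_{\lambda\in\Lambda}\gamma_{k,\lambda}\phi(\lambda),\qquad \gamma_{k,\lambda}=\frac{\sigma^2T_k^*(\lambda)}{\lambda B'(\lambda)} .
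$$

(c) The powers are

$$P_k(\Lambda)=\sigma^2\sum_{\lambda,\lambda'\in\Lambda_k}\frac{\bar\kappa_\lambda\kappa_{\lambda'}}{1-\bar\lambda\lambda'} .$$

If every $\Lambda_k$ is a single point $\lambda_k$, this is the left side of the constraint in (1).

*Proof.* The zeros of $B$ cancel the poles of $T_k$. At $\lambda\in\Lambda_k$ we have $A_k(\lambda)=B'(\lambda)\kappa_\lambda\lambda=-1/H_k(\lambda)$. By (2), the residues of $1/B$ and $H_kT_k$ cancel at $\lambda$. This proves (a).

We have $b_l^*=\sigma_l^2/b_l$ and $A_k^*=\sigma^2T_k^*/B$, where

$$T_k^*(z)=\sum_{\lambda\in\Lambda_k}\frac{\bar\kappa_\lambda}{1-\bar\lambda z}$$

is stable. The residue theorem gives (b). Part (c) follows from $\|A_k\|^2=\sigma^2\|T_k^*\|^2$ and (2). ∎

## IV. ISI-MAC with Feedback

### A. Inner Bound

**Theorem 1** (*Inner bound*). For every configuration $\Lambda$, all rates below $(R_k(\Lambda))_k$ are achievable with powers $(P_k(\Lambda))_k$.

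*Proof.* Sender $k$ represents its message by numbers $v_\lambda$ with $|v_\lambda|\le1$, one for each $\lambda\in\Lambda_k$. In the real case we require $v_{\bar\lambda}=\overline{v_\lambda}$. Put

$$V_k(z)=\sum_{\lambda\in\Lambda_k}\frac{v_\lambda}{1-z/\lambda} .$$

Since $S(0)=1$, every terminal can compute the sequence $\tilde Y=Y/S$ recursively. Sender $k$ transmits

$$X_k=V_k+T_k\tilde Y,$$

which uses only past outputs because $T_k(0)=0$. Substituting into $Y=Z+\sum_kH_kX_k$ gives

$$
\tilde Y=B\Big(Z+\sum_jH_jV_j\Big),\qquad X_k=A_kZ+\Big[(1+H_kA_k)V_k+A_k\sum_{j\ne k}H_jV_j\Big]. \tag{3}
$$

By Lemma 3(a), the bracket and the functions $BV_j$ are stable. Their norms are bounded uniformly in the messages. Hence $E|\tilde Y_t|^2$ is bounded, and

$$\sum_{t<n}E|X_{k,t}|^2\le nP_k(\Lambda)+O(1).$$

A bounded number of silent symbols at the end of the block absorbs the $O(1)$ term.

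To analyze decoding, let the recursion run for all $t\ge0$. The series $Z(z)$ converges almost surely in the open unit disc. Evaluating (3) at $\lambda\in\Lambda_k$ gives

$$\tilde Y(\lambda)=-\lambda B'(\lambda)H_k(\lambda)v_\lambda=v_\lambda/\kappa_\lambda .$$

So the receiver's estimate $\kappa_\lambda\sum_{t<n}\tilde Y_t\lambda^t$ of $v_\lambda$ has root-mean-square error $O(|\lambda|^n)$.

Choose the $v_\lambda$ from grids of spacing $n|\lambda|^n$. By Chebyshev's inequality the probability of error tends to zero. Counting grid points gives rate $\eta\log\sigma_k-o(1)$ for sender $k$. ∎

### B. Outer Bound

The next bound holds at all powers. It gives conditions under which no code improves on a given configuration.

**Theorem 2** (*Outer bound*). Fix a configuration $\Lambda$, weights $w_k>0$ and numbers $\mu_k\ge0$. Let $f_l$ and $q_{lk}$ be stable functions with $f_l(0)=1$ and $q_{ll}=0$, having real coefficients if the channel is real. Put $g_{lk}=f_lH_k+q_{lk}$, and suppose that:

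**(C1)** $f_l+\sum_kg_{lk}A_k=b_l$ for every $l$;

**(C2)** $\Psi_k=\mu_kA_k-\sum_lw_l\sigma_l^{-2}g_{lk}^*b_l$ is anticausal for every $k$;

**(C3)** the matrix $M$ with entries $M_{jk}=\mu_k\delta_{jk}-\sum_lw_l\sigma_l^{-2}g_{lj}^*g_{lk}$ is positive semidefinite on the unit circle.

Then, for all $P$,

$$
C(w,P)\le\sum_kw_kR_k(\Lambda)+\frac\eta2\sum_k\mu_k\big(P_k-P_k(\Lambda)\big).
$$

*Proof.* Take any sequence of codes with vanishing error probability. Regard $X_k$ and $Z$ as random polynomials of degree less than $n$, and set

$$D_l=f_lZ+\sum_kg_{lk}X_k .$$

The first $n$ coefficients of $D_l$ agree with those of $f_lY+\sum_{j\ne l}q_{lj}X_j$. Therefore $D_{l,t}-Y_t$ is a function of $Y^{t-1}$ and $(W_j)_{j\ne l}$. Lemma 2 and the inequality $\log u\le u-1$ give

$$
R_l\le R_l(\Lambda)+\frac\eta2\left(\frac{E\|D_l\|^2}{n\sigma_l^2}-1\right)+o(1). \tag{4}
$$

Write $X_k=A_kZ+\Delta_k$. By (C1), $D_l=b_lZ+\sum_kg_{lk}\Delta_k$. Expanding the squares yields

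$$
\begin{aligned}
\sum_l\frac{w_l}{\sigma_l^2}\|D_l\|^2-\sum_k\mu_k\|X_k\|^2={}&\sum_lw_l\|Z\|^2-\sum_k\mu_k\|A_kZ\|^2\\
&-2\,\mathrm{Re}\sum_k\langle\Delta_k,\Psi_kZ\rangle-\langle M\Delta,\Delta\rangle .
\end{aligned} \tag{5}
$$

By (C2), the coefficient of $\Psi_kZ$ at time $t$ involves only $Z_t,Z_{t+1},\dots$. These have zero mean and are independent of $X_{k,t}$, so $E\langle X_k,\Psi_kZ\rangle=0$. Also $E\langle A_kZ,\Psi_kZ\rangle=n\langle A_k,\Psi_k\rangle=0$. Thus the cross term in (5) has mean zero.

By (C3), $\langle M\Delta,\Delta\rangle\ge0$. The expectation of (5) is therefore at most

$$n\sum_lw_l-n\sum_k\mu_kP_k(\Lambda).$$

Multiply (4) by $w_l$, sum over $l$, and use $E\|X_k\|^2\le nP_k$. ∎

### C. Capacity

We now show that the two bounds meet.

**Theorem 3** (*Capacity at low power*). Suppose that the channel has separated peaks, and let $\mathcal W\subset(0,\infty)^K$ be compact. There is $P_0>0$ such that, for all $w\in\mathcal W$ and all $P\in(0,P_0]^K$,

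$$
C(w,P)=\max\Big\{\sum_kw_kR_k(\Lambda)\;:\;P_k(\Lambda)\le P_k\ \text{ for all }k\Big\}.
$$

The maximum is attained with one mode per sender, except that a sender on a real channel with $0<\omega_k<\pi$ uses a conjugate pair. Moreover, $C(w,P)$ extends to a real-analytic function of $P$ near $0$.

In particular, (1) is the sum capacity of the complex channel in this range.

*Proof.* Let $\Omega_k$ be the set of points of the unit circle where $|H_k|^2=\Gamma_k$. Put $m_k=|\Omega_k|\in\{1,2\}$ and $m=\sum_km_k$. The sets $\Omega_k$ are disjoint, and $\Gamma_k-H_k^*H_k$ has a double zero at each point of $\Omega_k$. Fix $\rho>1$ so that every $H_k$ is analytic near $|z|\le\rho$, and so that these functions have no other zeros in the annulus

$$\mathcal A=\{1/\rho\le|z|\le\rho\}.$$

We shall construct a configuration with $P_k(\Lambda)=P_k$ that satisfies (C1)–(C3). Theorems 1 and 2 then give the result. Limits below are taken along an arbitrary sequence with $P\to0$, all $P_k>0$, and $w\to w^\circ\in\mathcal W$. By compactness, it is enough that the construction succeed eventually along every such sequence.

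*Step 1: a stationary configuration.* In the complex case take $\Lambda_k=\{e^{-r_k+i\theta_k}\}$, with $\theta_k$ near $\omega_k$. In the real case take $\Lambda_k=\{e^{-r_k\pm i\theta_k}\}$, and hold $\theta_k=\omega_k$ fixed if $\omega_k\in\{0,\pi\}$.

By (2) and Lemma 3(c),

$$P_k(\Lambda)=r_k\,p_k(r,\theta),\qquad p_k(0,\theta)=\frac{2m_k}{G_k(\theta_k)},$$

where $p_k$ is real-analytic near $(0,\omega)$. We can therefore solve $P_k(\Lambda)=P_k$ for an analytic function $r(P,\theta)$, and $r_k$ has the sign of $P_k$. Define

$$J(P,\theta)=\sum_kw_k\log\sigma_k^2=\sum_k2m_kw_kr_k=\sum_kw_kG_k(\theta_k)P_k+O(\|P\|^2).$$

If $P_k=0$, then $r_k=0$ and $b_k\equiv1$, so $J$ does not depend on $\theta_k$. Hence $P_k^{-1}\partial J/\partial\theta_k$ is analytic. Its value at $P=0$ is $w_kG_k'(\theta_k)$.

Since $G_k''(\omega_k)\ne0$, the implicit function theorem gives an analytic $\theta(P,w)$ with $\theta(0,w)=\omega$ at which these derivatives all vanish. Fix this configuration, and let $\mu_k=\partial J/\partial P_k$. Then

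$$\mu_k\to w_k^\circ\Gamma_k>0 .$$

The value of the configuration is $\frac\eta2J(P,\theta(P,w))$, which is analytic in $P$.

By construction,

$$\mathcal L(\Lambda)=\sum_kw_k\log\sigma_k^2-\sum_k\mu_kP_k(\Lambda)$$

is stationary in the parameters $(r,\theta)$. In the complex case, this means stationarity under every displacement of the modes. The same holds in the real case. Indeed, the formulas defining $\mathcal L$ make sense for nonsymmetric sets and are invariant under conjugating all the modes. Its gradient at a symmetric configuration is therefore tangent to the symmetric configurations.

*Step 2: the stationarity equation.* Move one mode $\lambda\in\Lambda_l$ by $\delta\lambda$. Differentiating the interpolation conditions of Lemma 3(a) shows that each variation $\delta A_k$ vanishes at the other modes, and that

$$\delta A_j(\lambda)=-A_j'(\lambda)\,\delta\lambda\quad(j\ne l),\qquad \delta A_l(\lambda)=-\frac{(H_lA_l)'(\lambda)}{H_l(\lambda)}\,\delta\lambda .$$

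By Lemma 3(b),

$$\delta P_k=2\,\mathrm{Re}\langle\delta A_k,A_k\rangle=2\,\mathrm{Re}\big[\gamma_{k,\lambda}\,\delta A_k(\lambda)\big].$$

Also $\delta\log\sigma_l^2=-2\,\mathrm{Re}(\delta\lambda/\lambda)$. For $\lambda\in\Lambda_l$ and every $k$, define

$$
\tau_{k,\lambda}=\frac{\mu_k\gamma_{k,\lambda}\,\lambda b_l'(\lambda)}{w_l}=\frac{\mu_k\sigma^2\,T_k^*(\lambda)}{w_l\prod_{j\ne l}b_j(\lambda)},\qquad \varphi_\lambda=\frac{\tau_{l,\lambda}}{H_l(\lambda)} .
$$

The condition $\delta\mathcal L=0$ for all complex $\delta\lambda$ then reads

$$
\varphi_\lambda\,(H_lA_l)'(\lambda)+\sum_{j\ne l}\tau_{j,\lambda}A_j'(\lambda)=b_l'(\lambda). \tag{6}
$$

We record some limits. The modes tend to distinct points of the unit circle. Hence $B_\lambda(\lambda)\to1$, $\kappa_\lambda\to0$ and $\sigma\to1$. On sets at positive distance from $\Omega_k$, we have $b_k\to1$, $T_k\to0$ and $T_k^*\to0$ uniformly.

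Suppose that $\lambda\in\Lambda_l$ tends to $\zeta\in\Omega_l$. By (2),

$$T_l^*(\lambda)=\frac{\bar\kappa_\lambda}{1-|\lambda|^2}+o(1)\to\frac1{\overline{H_l(\zeta)}} .$$

Since $\mu_l/w_l\to|H_l(\zeta)|^2$, it follows that

$$
\varphi_\lambda\to1,\qquad\tau_{j,\lambda}\to0\quad(j\ne l). \tag{7}
$$

Finally, $S\to1$ uniformly on $|z|=\rho$. By Lemma 3(a) and the maximum principle, the convergence holds on $|z|\le\rho$. In particular, $S$ eventually has no zeros there.

*Step 3: the filters.* For $j\ne l$, let $q_{lj}$ be $-H_j$ plus the unique polynomial of degree less than $m_l+m_j$ for which

$$
q_{lj}(\lambda)=\begin{cases}\tau_{j,\lambda}-\varphi_\lambda H_j(\lambda),&\lambda\in\Lambda_l,\\[2pt]-H_j(\lambda)\,b_l(\lambda),&\lambda\in\Lambda_j .\end{cases} \tag{8}
$$

The interpolation nodes have distinct limits. By (7) and the limit $b_l\to1$ near $\Omega_j$, the values required of the polynomial tend to zero. Hence $q_{lj}\to-H_j$ uniformly on $|z|\le\rho$. Now define

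$$
f_l=\frac1S\Big(\frac{b_l}B-\sum_{j\ne l}q_{lj}T_j\Big). \tag{9}
$$

The expression in parentheses can have poles only at modes $\lambda\in\Lambda_j$ with $j\ne l$. Its residue at such a mode is

$$\frac{b_l(\lambda)}{B'(\lambda)}+H_j(\lambda)b_l(\lambda)\kappa_\lambda\lambda=0 .$$

Thus $f_l$ is analytic near $|z|\le\rho$, and $f_l(0)=1$. It tends to $1$ uniformly on $|z|=\rho$, and hence inside. Consequently

$$
g_{lk}\to\delta_{lk}H_k\qquad\text{uniformly on }|z|\le\rho . \tag{10}
$$

For a real channel, all the data are symmetric under conjugation, so the filters have real coefficients.

*Step 4: conditions (C1) and (C2).* Multiplying (9) by $BS=1+\sum_kH_kA_k$ gives

$$f_l\,BS+\sum_{j\ne l}q_{lj}A_j=b_l,$$

which is (C1).

Differentiate this identity at $\lambda\in\Lambda_l$, where $BS$ and the $A_j$ with $j\neq l$ all vanish. At that point,

$$(BS)'=(H_lA_l)'+\sum_{j\ne l}H_jA_j' .$$

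Using the first line of (8), we obtain

$$
\big(f_l(\lambda)-\varphi_\lambda\big)B'(\lambda)S(\lambda)+\varphi_\lambda(H_lA_l)'(\lambda)+\sum_{j\ne l}\tau_{j,\lambda}A_j'(\lambda)=b_l'(\lambda).
$$

Comparison with (6) shows that $f_l(\lambda)=\varphi_\lambda$. Hence $g_{lk}(\lambda)=\tau_{k,\lambda}$ for every $k$ and every $\lambda\in\Lambda_l$.

For any stable strictly causal $\phi$, Lemma 3(b) now gives

$$
\langle\phi,\Psi_k\rangle=\sum_l\sum_{\lambda\in\Lambda_l}\phi(\lambda)\left[\mu_k\gamma_{k,\lambda}-\frac{w_l\,g_{lk}(\lambda)}{\lambda b_l'(\lambda)}\right]=0 .
$$

This is (C2).

*Step 5: condition (C3).* The matrix $M$ is analytic on $\mathcal A$. By (10), it converges uniformly there to

$$M^\circ=\mathrm{diag}\big(w_k^\circ(\Gamma_k-H_k^*H_k)\big).$$

The function $\det M^\circ$ has exactly $2m$ zeros in $\mathcal A$, counted with multiplicity, and none on the boundary. By Rouché's theorem, $\det M$ eventually has exactly $2m$ zeros in $\mathcal A$. We now locate them all.

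Substituting (C1) into the definition of $\Psi_j$ gives

$$
\sum_kM_{jk}A_k=\Psi_j+\sum_lw_l\sigma_l^{-2}g_{lj}^*f_l .
$$

By (C2), the right side is analytic on $1\le|z|\le\rho$. So the vector $MA$, where $A=(A_1,\dots,A_K)^{\mathsf T}$, has no pole there.

Let $\lambda\in\Lambda_l$. Eventually $1<|1/\bar\lambda|<\rho$. The function $b_l$ has a pole at $1/\bar\lambda$, whereas $f_l$ and the $g_{lk}$ do not. By (C1), $A$ has a pole at $1/\bar\lambda$. Since $MA$ has none, $M(1/\bar\lambda)$ is singular. The identity $(\det M)^*=\det M$ then shows that $M(\lambda)$ is singular as well.

The points $\lambda$ and $1/\bar\lambda$, for $\lambda\in\Lambda$, are $2m$ distinct points off the unit circle. They account for all the zeros of $\det M$ in $\mathcal A$. Therefore $M$ is nonsingular everywhere on the circle.

On the circle, $M$ is continuous and Hermitian. At any fixed point of the circle outside $\bigcup_k\Omega_k$, it is eventually positive definite, because $M^\circ$ is. Its eigenvalues cannot cross zero, so it is positive definite on the whole circle. This proves (C3). ∎

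## V. First-Order ISI

The threshold in Theorem 3 is not explicit. In this section we obtain an explicit range of powers for the real two-user channel

$$
H_1(z)=\frac1{1-\beta_1z},\qquad H_2(z)=\frac1{1+\beta_2z},\qquad 0\le\beta_1,\beta_2<1 . \tag{11}
$$

The converse combines Ozarow's covariance bound [5] with a constraint that accounts for the memory.

### A. Outer bound

For a positive semidefinite $2\times2$ matrix $\Sigma$, define

$$
\ell=\log(1+\Sigma_{11}+2\Sigma_{12}+\Sigma_{22}),\qquad \ell_1=\log\Big(1+\Sigma_{11}-\frac{\Sigma_{12}^2}{\Sigma_{22}}\Big),
$$

$$
\psi_1=\Sigma_{11}-e^{-\ell}(\Sigma_{11}+\Sigma_{12})^2=\Sigma_{11}e^{\ell_2-\ell},
$$

with $0/0=0$. The functions $\ell_2$ and $\psi_2$ are defined by exchanging the indices. All five functions are concave in $\Sigma$.

**Theorem 4** (*Outer bound*). For the channel (11) and every $\alpha\in[0,1]$,

$$C_{\rm sum}\le\tfrac12\sup_\Sigma\big[(1-\alpha)\ell+\alpha(\ell_1+\ell_2)\big],$$

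where the supremum is over positive semidefinite $\Sigma$ satisfying

$$
\Sigma_{kk}\le\big(\beta_k\sqrt{\psi_k}+\sqrt{P_k}\big)^2,\qquad k=1,2. \tag{12}
$$

This is a convex optimization problem.

*Proof.* Let $U_k=H_kX_k$, and define

$$\xi_{k,t}=U_{k,t}-E[U_{k,t}\mid Y^{t-1}],\qquad\tilde\xi_{k,t}=U_{k,t}-E[U_{k,t}\mid Y^{t}].$$

Put $\Sigma_{jk}=\frac1n\sum_tE\,\xi_{j,t}\xi_{k,t}$ and $\|\xi\|_n^2=\frac1n\sum_tE\xi_t^2$.

Lemma 2 with $D_t=\xi_{1,t}+\xi_{2,t}+Z_t$ gives $R_1+R_2\le\ell/2+o(1)$. With $D_t=\xi_{1,t}-a\xi_{2,t}+Z_t$ and the best constant $a$, it gives $R_1\le\ell_1/2+o(1)$. Likewise $R_2\le\ell_2/2+o(1)$.

The variable $\xi_{1,t}+\xi_{2,t}+Z_t$ is a function of $Y^t$. Estimating $\xi_{k,t}$ by the best constant multiple of it shows that $\|\tilde\xi_k\|_n^2\le\psi_k$. By (11), with $\tilde\xi_{k,-1}=0$,

$$\xi_{k,t}=\pm\beta_k\tilde\xi_{k,t-1}+X_{k,t}-E[X_{k,t}\mid Y^{t-1}].$$

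The triangle inequality for $\|\cdot\|_n$ gives (12). The right side of (12) is a nondecreasing concave function of $\psi_k$, so the problem is convex. ∎

### B. Capacity

Given $P_1,P_2>0$, consider the following equations for $x,y\in(0,1)$:

$$
P_1=\frac{(1-x^2)(1-\beta_1x)^2(1+xy)^2}{x^2(x+y)^2},\qquad P_2=\frac{(1-y^2)(1-\beta_2y)^2(1+xy)^2}{y^2(x+y)^2}. \tag{13}
$$

The first right side vanishes at $x=1$ and tends to infinity as $x\to0$, uniformly in $y$. The second behaves in the same way in $y$. A solution therefore exists by the Poincaré–Miranda theorem.

**Theorem 5** (*Capacity with first-order ISI*). If a solution of (13) satisfies

$$
(\beta_1+\beta_2)(1-x^2)(1-y^2)\le(x+y)(1-\beta_1x)(1-\beta_2y), \tag{14}
$$

then the channel (11) has $C_{\rm sum}=\log\frac1{xy}$.

*Proof.* Achievability is Theorem 1 with $\Lambda_1=\{x\}$ and $\Lambda_2=\{-y\}$.

For the converse, let $\varrho=\Sigma_{12}/\sqrt{\Sigma_{11}\Sigma_{22}}$, and consider the positive definite matrix with

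$$
\Sigma_{11}=\frac{P_1}{(1-\beta_1x)^2},\qquad\Sigma_{22}=\frac{P_2}{(1-\beta_2y)^2},\qquad\varrho=\frac{\sqrt{(1-x^2)(1-y^2)}}{1+xy}.
$$

Direct substitution gives $\ell_1=-2\log x$, $\ell_2=-2\log y$ and $\ell=\ell_1+\ell_2$. Both constraints (12) are tight. The bound of Theorem 4, evaluated at this matrix, equals $\log\frac1{xy}$ for every $\alpha$. It remains to find an $\alpha\in[0,1]$ for which the matrix satisfies the Karush–Kuhn–Tucker (KKT) conditions.

Use the local coordinates $u_k=\log\Sigma_{kk}$ and $u_0=-\log(1-\varrho^2)$. At the chosen matrix,

$$
\nabla\ell_1=(1-x^2)(\nabla u_1-\nabla u_0),\qquad\nabla\ell_2=(1-y^2)(\nabla u_2-\nabla u_0),
$$

$$
\nabla\ell=xy(1+xy)\Big[\nabla u_0+\frac{1-x^2}{x(x+y)}\nabla u_1+\frac{1-y^2}{y(x+y)}\nabla u_2\Big].
$$

Constraint $k$ in (12) is equivalent to $\Phi_k\le\log P_k$, where

$$\Phi_k=u_k+2\log\big(1-\beta_ke^{(\ell_{3-k}-\ell)/2}\big).$$

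The gradient of the constraint in the form (12) is a positive multiple of

$$
\nabla\Phi_k=\nabla u_k+e_k(\nabla\ell-\nabla\ell_{3-k}),\qquad e_1=\frac{\beta_1x}{1-\beta_1x},\quad e_2=\frac{\beta_2y}{1-\beta_2y}.
$$

Let $a_1,a_2\ge0$, not both zero. Put $p=(1-x^2)a_1+(1-y^2)a_2$, and

$$
a_0=\frac p{xy(1+xy)},\qquad\nu_1=(1-x^2)\Big(a_1+\frac p{x(x+y)}\Big),\qquad\nu_2=(1-y^2)\Big(a_2+\frac p{y(x+y)}\Big).
$$

These three numbers are positive, and

$$a_0\nabla\ell+a_1\nabla\ell_1+a_2\nabla\ell_2=\nu_1\nabla u_1+\nu_2\nabla u_2 .$$

Therefore

$$
\nu_1\nabla\Phi_1+\nu_2\nabla\Phi_2=(a_0+e_1\nu_1+e_2\nu_2)\nabla\ell+(a_1-e_2\nu_2)\nabla\ell_1+(a_2-e_1\nu_1)\nabla\ell_2 . \tag{15}
$$

We need the last two coefficients in (15) to be equal and nonnegative. They are the entries of $(I-F)(a_1,a_2)^{\mathsf T}$, where

$$
F=\begin{pmatrix}c_2(1-x^2)&c_2(1+xy)\\c_1(1+xy)&c_1(1-y^2)\end{pmatrix},
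$$

$$
c_1=\frac{\beta_1(1-x^2)}{(x+y)(1-\beta_1x)},\qquad c_2=\frac{\beta_2(1-y^2)}{(x+y)(1-\beta_2y)} .
$$

We have $\det F=-c_1c_2(x+y)^2\le0$. By (14),

$$
\det(I-F)=1-\frac{(\beta_1+\beta_2)(1-x^2)(1-y^2)}{(x+y)(1-\beta_1x)(1-\beta_2y)}\ge0 .
$$

It follows that $\operatorname{tr}F\le1$. Choose

$$a_1=1-F_{22}+F_{12},\qquad a_2=1-F_{11}+F_{21}.$$

These are nonnegative and not both zero. With this choice, the last two coefficients in (15) both equal $\det(I-F)$. After rescaling, (15) is the KKT condition for some $\alpha\in[0,1)$. Convexity completes the proof. ∎

When $\beta_1=\beta_2=0$, condition (14) holds at all powers, and Theorem 5 is Ozarow's sum-capacity theorem.

## VI. Applications

We use the capacity theorems to draw two conclusions:

1. At low power, feedback strictly increases the sum capacity, but it also couples users who do not interfere without feedback.
2. On the symmetric first-order channel, the closed form holds up to a power at which it equals the capacity with full cooperation.

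### A. Gain and coupling at low power

Consider a complex channel with separated peaks, and put $s_k=\Gamma_kP_k$. Let $C_k$ and $C_k^{\rm nf}$ be the capacities of sender $k$ alone, with and without feedback. At small powers the senders' water-filling bands are disjoint. The sum capacity without feedback is then exactly $\sum_kC_k^{\rm nf}$ [10].

**Theorem 6** (*Feedback gain and coupling*). As $P\to0$,

$$
C_{\rm sum}=\sum_kC_k-\sum_{j<k}\frac{s_js_k(s_j+s_k)}{4\sin^2\frac{\omega_j-\omega_k}2}+O(\|P\|^4).
$$

Moreover, there is $c>0$ such that $C_{\rm sum}\ge\sum_kC_k^{\rm nf}+c\|P\|^{5/3}$ for all small $P$.

*Proof.* For fixed angles $\theta_k$, put $\lambda_k=e^{-R_k/2+i\theta_k}$. Equality in the constraints of (1) reads

$$
e^{R_k}-1=P_k|H_k(\lambda_k)|^2\prod_{j\ne k}\left(1-\frac{(1-e^{-R_j})(1-e^{-R_k})}{|1-\bar\lambda_j\lambda_k|^2}\right).
$$

Suppose that $\theta=\omega+O(\|P\|)$. Then $R_k=s_k+O(\|P\|^2)$, and the product equals

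$$1-\sum_{j\ne k}\frac{s_js_k}{4\sin^2\frac{\omega_j-\omega_k}2}+O(\|P\|^3).$$

So $R_k$ falls below the single-user rate at the same angle by

$$\sum_{j\ne k}\frac{s_js_k^2}{4\sin^2\frac{\omega_j-\omega_k}2}+O(\|P\|^4).$$

By Step 1 of the proof of Theorem 3, both the $K$-user and the single-user optimal angles are $\omega+O(\|P\|)$. The former give the upper bound in the expansion, and the latter give the lower bound.

For the second claim, note that $C_{\rm sum}=\sum_ks_k+O(\|P\|^2)$. The water-filling spectrum of sender $k$ occupies a band of width of order $P_k^{1/3}$. It places a fixed fraction of its power where $\Gamma_k-G_k$ is of order $P_k^{2/3}$. The inequality $\log(1+u)\le u$ then gives $C_k^{\rm nf}\le s_k-c_k'P_k^{5/3}$ for some $c_k'>0$. ∎

### B. The symmetric first-order channel

In (11), take $\beta_1=\beta_2=\beta>0$ and $P_1=P_2=P$. With $y=x$, condition (14) reduces to $(x-\beta)(1-\beta x^3)\ge0$, that is, $x\geq\beta$. Theorem 5 therefore gives

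$$
C_{\rm sum}=2\log\frac1x,\qquad\text{where}\quad4Px^4=(1-x^2)(1-\beta x)^2(1+x^2)^2, \tag{16}
$$

for all

$$
P\le P^*(\beta)=\frac{(1-\beta^2)^3(1+\beta^2)^2}{4\beta^4}.
$$

The threshold is about $2.6$ for $\beta=0.5$, about $28$ for $\beta=0.3$, and about $2500$ for $\beta=0.1$. The result thus extends well beyond low signal-to-noise ratios.

At $P=P^*(\beta)$, the proof of Theorem 5 gives $\alpha=0$. For that value, Theorem 4 remains valid when both senders know both messages. So at this power, separate senders with feedback do exactly as well as fully cooperating senders with feedback.

Some restriction on the power is necessary. As $P\to\infty$, the expression (16) is $\frac12\log(4P)+o(1)$. Giving each sender its better half of the spectrum achieves, without feedback, a sum rate of at least

$$\tfrac12\log(2P)+\tfrac2\pi\big(\beta-\beta^3/9\big).$$

For $\beta\ge0.6$, this exceeds (16) at high power.

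## VII. Conclusions and Future Directions

We have determined the feedback sum capacity of Gaussian MACs with ISI and separated peaks, for any number of users, at all powers below a positive threshold. An optimal code is linear and uses one mode, or one conjugate pair, per sender. For first-order filters we obtained a closed form together with an explicit range of validity.

These results do not give the whole capacity region, since the threshold in Theorem 3 depends on the set of weights. They also leave open the case of a shared peak, which includes users with a common filter in colored noise. Beyond the threshold, Theorem 2 still applies to configurations with several modes per sender. It would be useful to know how far such configurations remain optimal, and whether the argument extends to multiple antennas.

## References

[1] R. Ahlswede, "Multi-way communication channels," in *Proc. 2nd Int. Symp. Inf. Theory*, 1971.

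[2] N. T. Gaarder and J. K. Wolf, "The capacity region of a multiple-access discrete memoryless channel can increase with feedback," *IEEE Trans. Inf. Theory*, vol. 21, 1975.

[3] T. M. Cover and C. S. K. Leung, "An achievable rate region for the multiple-access channel with feedback," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[4] F. M. J. Willems, "The feedback capacity region of a class of discrete memoryless multiple access channels," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[5] L. H. Ozarow, "The capacity of the white Gaussian multiple access channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

[6] E. Sula, M. Gastpar and G. Kramer, "Sum-rate capacity for symmetric Gaussian multiple access channels with feedback," arXiv:1811.09525.

[7] G. Kramer, "Feedback strategies for white Gaussian interference networks," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[8] H. Permuter, T. Weissman and J. Chen, "New bounds for the capacity region of the finite-state multiple access channel," arXiv:0802.1380.

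[9] G. Kramer, "Capacity results for the discrete memoryless network," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[10] R. S. Cheng and S. Verdú, "Gaussian multiaccess channels with ISI: Capacity region and multiuser water-filling," *IEEE Trans. Inf. Theory*, vol. 39, 1993.

[11] T. M. Cover and S. Pombra, "Gaussian feedback capacity," *IEEE Trans. Inf. Theory*, vol. 35, 1989.

[12] Y.-H. Kim, "Feedback capacity of stationary Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

[13] O. Sabag, V. Kostina and B. Hassibi, "Feedback capacity of MIMO Gaussian channels," arXiv:2106.01994.

[14] D. Fay and O. Sabag, "Feedback capacity of stationary Gaussian channels: An optimal Schalkwijk–Kailath scheme," arXiv:2609.12069.

[15] S. Pombra and T. M. Cover, "Non white Gaussian multiple access channels with feedback," *IEEE Trans. Inf. Theory*, vol. 40, 1994.

[16] E. Ordentlich, "On the factor-of-two bound for Gaussian multiple-access channels with feedback," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

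[17] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback—I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[18] S. Butman, "A general formulation of linear feedback communication systems with solutions," *IEEE Trans. Inf. Theory*, vol. 15, 1969.

[19] N. Elia, "When Bode meets Shannon: Control-oriented feedback communication schemes," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[20] E. Ardestanizadeh and M. Franceschetti, "Control-theoretic approach to communication with feedback: Fundamental limits and code design," arXiv:1006.5265.

[21] C. Li and N. Elia, "Youla coding and computation of Gaussian feedback capacity," arXiv:1801.04190.
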